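\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[a4paper, hmargin=3cm, vmargin=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bT}{\mathbb T}
\newcommand{\bN}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{The Szeg\H{o} minimum problem.\\ A criterion for the relative asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borichev, Kononova and Sodin constructed weights for which Nevai's conjecture on the relative Szeg\H{o} asymptotics fails. We find all such weights: the sufficient condition of M\'at\'e, Nevai and Totik turns out to be necessary. For each weight that violates this condition, we determine the sharp order of the possible divergence.
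\end{abstract}

\section{Introduction}

For a finite positive measure $\rho$ on the unit circle $\bT$, let
\[
e_n(\rho)=\min\bigl\{\|P\|_{L^2(\rho)}\colon P \text{ is a monic polynomial of degree } n\bigr\}.
\]
The subject of this note is the relation
\begin{equation}\label{Nev}
\lim_{n\to\infty}\frac{e_n(w\mu)}{e_n(\mu)}=\exp\Bigl(\frac12\int_\bT\log w\dd m\Bigr),
\end{equation}
where $m$ is the Lebesgue measure of mass one. Nevai conjectured that it holds whenever $\mu'={\rm d}\mu/{\rm d}m>0$ a.e.\ and $\log w\in L^1(m)$. Borichev, Kononova and Sodin~\cite{BKS2} disproved this by means of specially designed weights $w$. Here we start with an arbitrary weight.

Our main result (Theorem~\ref{thm:crit}) says that, {\em given $w$, relation~\eqref{Nev} holds for all $\mu$ if and only if $Qw$ and $Q/w$ are bounded for some polynomial $Q\not\equiv0$.} The ``if'' part is due to M\'at\'e, Nevai and Totik~\cite{MNT}. Thus, every weight not covered by their theorem is a counter-example.

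Theorem~\ref{thm:rate} is a quantitative form of this criterion. It attaches to $w$ a sequence of integers $d_n(w)\le n$ which measures its singularities. When this sequence is unbounded, the ratio in~\eqref{Nev} is at most $\exp(o(d_n(w)))$, and for no weight can this bound be improved.

Next, we ask whether the ratio can be that large for all $n$, rather than for infinitely many. By Theorem~\ref{thm:all}, it can if $d_n(w)$ grows regularly. An example (Theorem~\ref{thm:lac}) shows that some assumption of this kind is needed.

Throughout, a {\em weight} is a Borel function $w\colon\bT\to(0,\infty)$. By $\cE(w)$ we denote the class of finite absolutely continuous measures $\mu$ with $\mu'>0$ a.e.\ and $w\in L^1(\mu)$. As long as we stay in this class, the values of $w$ on a null set play no role. We put
\[
\Delta_n(w,\mu)=\log\frac{e_n(w\mu)}{e_n(\mu)},
\]
and write $\|P\|_\rho$ for the norm in $L^2(\rho)$ and $\|P\|_\infty$ for $\max_\bT|P|$. The letters $c$, $C$ stand for positive constants that may change from line to line, and $A\simeq B$ means $cB\le A\le CB$.

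\section{Measures with positive density and the degree of a weight}

\subsection{Measures with positive density}

Reversing the polynomials, we may also compute $e_n(\rho)$ as the minimum over all $P$ with $\deg P\le n$ and $P(0)=1$. In the original definition, it suffices to use polynomials with zeros in the closed unit disk. They are bounded by $2^n$ on $\bT$, so for fixed $n$ the quantity $e_n(\rho)$ is continuous in the total variation norm.

We record two standard consequences of Rakhmanov's theorem.

\begin{lemma}\label{lem:R}
Let $\mu'>0$ a.e. Then, as $n\to\infty$,

\smallskip\noindent{\rm (i)} $\displaystyle\max_{1\le s\le n}\frac1s\log\frac{e_{n-s}(\mu)}{e_n(\mu)}\to0$; in particular, $e_n(\mu)=e^{o(n)}$;

\smallskip\noindent{\rm (ii)} $\|P\|_\infty\le e^{o(n)}\|P\|_\mu$, uniformly over the polynomials of degree at most $n$.
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:R}}: Rakhmanov's theorem~\cite{Rakh1} states that the Verblunsky coefficients $\alpha_n$ of $\mu$ tend to zero. Since $e_{n+1}^2=(1-|\alpha_n|^2)e_n^2$, we get (i). By the Szeg\H{o} recurrence, the orthonormal polynomials satisfy
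\[
\|\varphi_{n+1}\|_\infty\le(1+|\alpha_n|)(1-|\alpha_n|^2)^{-1/2}\|\varphi_n\|_\infty .
\]
Hence $\|\varphi_n\|_\infty\le e^{o(n)}$, and (ii) follows on expanding $P$ in these polynomials. \hfill$\Box$

\subsection{The degree of a weight}

For $t,s\in\bT$, put
\[
G(t,s)=\log\frac{2e}{|t-s|}\in[1,+\infty].
\]
Given an open set $V\subset\bT$ and $n\in\bN$, let $d_n(w,V)$ be the least $d\ge1$ for which there are points $t_1,\dots,t_d\in\bT$, not necessarily distinct, with
\begin{equation}\label{deg}
\min(\log w(t),n)\le\sum_{j=1}^dG(t,t_j)\qquad\text{for a.e. }t\in V.
\end{equation}
We write $d_n(w)=d_n(w,\bT)$. In other words, $d_n(w)$ is the least positive degree $d$ of a monic polynomial $Q$ with zeros on $\bT$ such that $|Q|\min(w,e^n)\le(2e)^d$ a.e.

\begin{lemma}\label{lem:deg}
The sequence $d_n(w,V)$ does not decrease, and, for $L\in\bN$,
\begin{gather*}
d_n(w,V)\le n,\qquad d_{Ln}(w,V)\le Ld_n(w,V),\\
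d_n(w,V\cup V')\le d_n(w,V)+d_n(w,V').
\end{gather*}
It is bounded if and only if $Qw$ is essentially bounded on $V$ for some polynomial $Q\not\equiv0$.
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:deg}}: Monotonicity is clear. For the three inequalities we use, respectively, the bound $G\ge1$, the $L$-fold repetition of the points, and the union of two collections of points.

If the sequence is bounded, then along a subsequence $d$ is constant and the points $t_j$ converge. In the limit, $w\prod_j|t-t_j|\le(2e)^d$ a.e.\ on $V$. Conversely, if $Qw$ is bounded, then $\log w\le\sum_jG(\cdot,t_j)+C$, where $t_j$ are the zeros of $Q$ on $\bT$. As $G\ge1$, the constant is absorbed by finitely many additional points. \hfill$\Box$

\medskip
The {\em singular set} $Z=Z(w)$ consists of the points that have no neighbourhood where $w$ is essentially bounded. It is closed, and $w$ is essentially bounded outside any neighbourhood of $Z$. By continuity, if $\sum_{j\le d}G(\cdot,t_j)\ge n$ a.e.\ on $\{w>e^n\}$, then this inequality holds everywhere on $Z$.

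We will combine this with the following remark. A compact set $K\subset\bT$ of positive logarithmic capacity carries a probability measure with bounded potential. Integrating against it, we get
\begin{equation}\label{cap}
\sum_{j=1}^dG(\cdot,t_j)\ge n\ \text{ on }K\quad\Longrightarrow\quad d\ge c(K)\,n .
\end{equation}

\section{For which weights is the Nevai conjecture true?}

\begin{theorem}\label{thm:crit}
Let $w$ be a weight with $\log w\in L^1(m)$. The following are equivalent:

\smallskip\noindent{\bf (a)} relation~\eqref{Nev} holds for every $\mu\in\cE(w)$;

\smallskip\noindent{\bf (b)} for every $\mu\in\cE(w)$, the ratio $e_n(w\mu)/e_n(\mu)$ stays away from $0$ and $\infty$;

\smallskip\noindent{\bf (c)} there is a polynomial $Q\not\equiv0$ such that $Qw,\ Q/w\in L^\infty(m)$.

\smallskip\noindent If $w\in L^1(m)$ and {\bf (c)} fails, then {\bf (b)} fails for a measure whose density is $C^\infty$-smooth and vanishes at only one point.

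The equivalence remains true if the measures in {\bf (a)} and {\bf (b)} are allowed to have a singular part, provided that in {\bf (c)} the functions are required to be bounded everywhere on $\bT$.
\end{theorem}

\begin{theorem}\label{thm:rate}
Let $w$ be a weight with $\log w\in L^1(m)$.

\smallskip\noindent{\bf (A)} For every $\mu\in\cE(w)$,
\[
\Delta_n(w,\mu)\le\frac12\int_\bT\log w\dd m+o\bigl(d_n(w)\bigr),\qquad n\to\infty .
\]

\noindent{\bf (B)} Suppose that $d_n(w)$ is unbounded. Then, for any sequence $\eps_n\to0$, there is $\mu\in\cE(w)$ such that $\Delta_n(w,\mu)\ge\eps_nd_n(w)$ for infinitely many $n$.
\end{theorem}

The map $\mu\mapsto w\mu$ is a bijection of $\cE(w)$ onto $\cE(1/w)$, and
\begin{equation}\label{sym}
\Delta_n(w,\mu)=-\Delta_n(1/w,w\mu).
\end{equation}
So the sharp lower bound for $\Delta_n(w,\mu)$ is given in the same way by $d_n(1/w)$.

Let us compare this with what was known. M\'at\'e, Nevai and Totik~\cite{MNT} proved that {\em relation~\eqref{Nev} holds for any measure $\mu$ with $\mu'>0$ a.e.\ and any weight $w\in L^1(\mu)$ such that $Qw,\ Q/w\in L^\infty(\mu)$ for some polynomial $Q\not\equiv0$.} We use this theorem without proof. Related results were obtained by Rakhmanov~\cite{Rakh2}; for the history, see~\cite[Sections~2.9, 9.4, 9.10]{Simon}. The more recent sufficient conditions of Babayan--Ginovyan--Taqqu~\cite{BGT} and Babayan--Ginovyan~\cite{BG} concern weights with finitely many power singularities, which satisfy (c).

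On the negative side, \cite[Theorem~4]{BKS2} starts with any absolutely continuous $\mu$ with $\mu'>0$ a.e.\ and $\log\mu'\notin L^1(m)$, and builds a weight for which the ratio tends to infinity. Theorem~5 of the same paper gives one pair $(w,\mu)$ with $w\le1$ for which it tends to zero. Both constructions rest on invariance under rotations by roots of unity, which a given weight need not have. Note that we prescribe the weight and construct the measure. We do not describe the weights that are good for one fixed $\mu$.

\subsection{Proof of Theorem~\ref{thm:rate}(A)}

If $d_n(w)$ is bounded, then by Lemma~\ref{lem:deg} the M\'at\'e--Nevai--Totik theorem applies to $\max(w,\delta)$ for any $\delta>0$. Hence $\limsup\Delta_n(w,\mu)\le\frac12\int\log\max(w,\delta)\dd m$, and we let $\delta\to0$.

Suppose now that $d=d_n(w)\to\infty$. We have to show that $\limsup\Delta_n/d\le0$. By Lemma~\ref{lem:R}, $\Delta_n=o(n)$. In view of~\eqref{cap}, this settles the case $m(Z)>0$. So we assume that $m(Z)=0$. We will use an outer function and a product of Hal\'asz polynomials. Both devices appear in~\cite[Section~3]{BKS2}, following Denisov~\cite{Den}.

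Fix $\eps>0$. By~\cite{Hal}, there is a polynomial $H$ with $H(0)=1$, $H(1)=0$ and $\|H\|_\infty\le e^\eps$. Choose $M\ge1$ so that $|H(t)|\le M|t-1|$ on $\bT$. Since $Z$ is a closed null set, there is a real trigonometric polynomial $f$ of mean zero with $f<\eps$ on $\bT$ and $f<-\log(2eM)$ on $Z$. A Taylor polynomial $R$ of the entire function $\exp(f+{\rm i}\widetilde f\,)$, of sufficiently high degree, satisfies
\[
R(0)=1,\qquad\|R\|_\infty\le e^\eps,\qquad Z\subset V:=\bigl\{t\in\bT\colon|R(t)|<1/(2eM)\bigr\}.
\]
Outside $V$, we have $w\le C_\eps$ a.e., with some $C_\eps\ge1$.

Take the points $t_1,\dots,t_d$ from the definition of $d_n(w)$, and set
\[
\Pi(t)=R(t)^d\prod_{j=1}^dH(t\bar t_j).
\]
Then $\Pi(0)=1$, $\|\Pi\|_\infty\le e^{2\eps d}$, and $\deg\Pi=Ld$, where $L$ does not depend on $n$. On $V$ we have $|\Pi|\le\exp(-\sum_jG(\cdot,t_j))\le1$, whence $|\Pi|^2\le\max(1/w,e^{-n})$ a.e.\ on $V$. Therefore,
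\[
|\Pi|^2w\le C_\eps e^{4\eps d}+e^{-n}w\qquad\text{a.e.\ on }\bT.
\]

Along those $n$ for which $Ld\ge n$, we already have $\Delta_n=o(n)=o(d)$. For the other $n$, let $P$ be extremal for $e_{n-Ld}(\mu)$, with $P(0)=1$. Both parts of Lemma~\ref{lem:R} give
\[
e_n(w\mu)^2\le\|\Pi P\|_{w\mu}^2\le\bigl(C_\eps e^{4\eps d}+e^{-n+o(n)}\bigr)e_{n-Ld}(\mu)^2\le e^{4\eps d+o(d)}e_n(\mu)^2 .
\]
Thus $\limsup\Delta_n/d\le2\eps$, and $\eps$ is arbitrary. \hfill$\Box$

\subsection{Adding mass in a gap}

The negative parts of both theorems come from one lemma. We take a measure supported by an arc and add an exponentially small mass in the complementary gap. This changes $e_n(\mu)$ by a bounded factor. After multiplication by $w$, however, the added mass can be compensated only by a polynomial with many zeros in the gap, and such a polynomial is large on the arc.

To cover singular parts at the same time, we fix a finite measure $\la\ge m$. In this subsection, the words ``a.e.'', in~\eqref{deg} as well, refer to $\la$. This does not affect Lemma~\ref{lem:deg}. Let $w=u/v$, where $u$ and $v$ are weights in $L^1(\la)$ and $\log u\in L^1(m)$.

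Let $E\ne\bT$ be a closed arc longer than a half-circle, and let $\kappa$ be its capacity. Let $\psi$ be the conformal map of $\overline{\mathbb C}\setminus E$ onto the unit disk with $z\psi(z)\to\kappa$ as $z\to\infty$, and let $\omega$ be the harmonic measure on $E$ at infinity. Its density satisfies $\omega'(t)\le C(|t-a|\,|t-b|)^{-1/2}$, where $a$, $b$ are the endpoints of $E$.

We call $E$ {\em good} if $\log u\in L^1(\omega)$. By Fubini's theorem, the integral $\int|\log u(t)|\,|t-a|^{-1/2}\dd m(t)$ is finite for $m$-almost every $a$. Hence every point of $\bT$ has arbitrarily small neighbourhoods whose complements are good arcs.

\begin{lemma}\label{lem:gap}
Let $E$ be a good arc, and let $h_0\ge0$ be a bounded Borel function that vanishes off $E$, with $\log h_0\in L^1(\omega)$. Let $V\subset\bT$ be a non-empty open set with $\overline V\cap E=\varnothing$. Then there are $c,C>0$ with the following property. For each $T\in\bN$ with $d_T(w,V)\ge C$, there is a function $\chi$ satisfying
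\begin{equation}\label{chi}
\chi\in C_0^\infty(V),\qquad\chi\ge0,\qquad\int\chi\,(v+e^{-T}u)\dd\la\le1,
\end{equation}
such that, for all $n\in\bN$,
\[
\log\frac{e_n(uh_n\la)}{e_n(vh_n\la)}\ge c\,d_T(w,V),\qquad\text{where }h_n=h_0+\chi|\psi|^{2n}.
\]
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:gap}}: All constants below are independent of $T$ and $n$.

\smallskip\noindent{\em The denominator.} There are monic polynomials $Q_n$ of degree $n$ with $|Q_n|\le C\kappa^n$ on $E$. For even $n$, the classical construction recalled in~\cite[Lemma~11]{BKS1} gives the bound $2\kappa^n$; for odd $n$, take $zQ_{n-1}$. By the maximum principle, $|Q_n\psi^n|\le C\kappa^n$ off $E$. Thus, for every $\chi$ as in~\eqref{chi},
\begin{equation}\label{den}
e_n(vh_n\la)\le C\kappa^n .
\end{equation}

\noindent{\em A family of analytic functions.} Fix $r<1$ such that $|\psi|\le r^4$ on $\overline V$. For $\Lambda\ge1$, let $\cF_\Lambda$ be the set of functions $F$ analytic in $\{|\xi|<r\}$, with $F(0)=1$ and $|F|\le e^\Lambda$. We claim that, for $F\in\cF_\Lambda$,
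\begin{equation}\label{claim}
|F\circ\psi|^2\min(w,e^T)\le4e^\Lambda\ \text{ a.e.\ on }V\quad\Longrightarrow\quad d_T(w,V)\le C_0\Lambda .
\end{equation}

Let $a_1,\dots,a_p$ be the zeros of $F$ in the disk $\{|\xi|<r^2\}$. By Jensen's formula, $p\le\Lambda/\log(1/r)$. Let $B$ be the Blaschke product for this disk with these zeros. The function $\Lambda-\log|F/B|$ is harmonic and non-negative there, and is at most $\Lambda$ at the origin. By Harnack's inequality,
\[
|F(\xi)|\ge e^{-C\Lambda}|B(\xi)|\ge e^{-C\Lambda}\,2^{-p}\prod_{j=1}^p|\xi-a_j|,\qquad|\xi|\le r^4 .
\]
Let $t_j$ minimize $|\psi(t)-a_j|$ on $\overline V$. Since $\psi$ is univalent,
\[
|\psi(t)-a_j|\ge\tfrac12|\psi(t)-\psi(t_j)|\ge c|t-t_j|,\qquad t\in V.
\]
Consequently, $-\log|F\circ\psi|\le\sum_jG(\cdot,t_j)+C\Lambda$ on $V$. The assumption in~\eqref{claim} now gives $\min(\log w,T)\le2\sum_jG(\cdot,t_j)+C\Lambda$ a.e.\ on $V$. As $G\ge1$, we obtain $d_T(w,V)\le2p+\lceil C\Lambda\rceil$, which proves~\eqref{claim}.

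\smallskip\noindent{\em The choice of $\chi$.} Put $\Lambda=d_T(w,V)/(2C_0)$. By the hypothesis of the lemma, we may assume that $\Lambda$ is large. Let
\[
J(F,\chi)=\int|F\circ\psi|^2\chi u\dd\la .
\]
The non-negative functions from $C_0^\infty(V)$ are dense in the positive cone of the space $L^1(V,(v+e^{-T}u)\la)$, and $u/(v+e^{-T}u)\ge\frac12\min(w,e^T)$. So, by~\eqref{claim}, for every $F\in\cF_\Lambda$,
\[
\sup_\chi J(F,\chi)=\esssup_V\frac{|F\circ\psi|^2u}{v+e^{-T}u}\ge2e^\Lambda,
\]
where $\chi$ runs over the convex set~\eqref{chi}. The set $\cF_\Lambda$ is convex, and compact in the topology of locally uniform convergence. The functional $J$ is convex and continuous in $F$, and linear in $\chi$. Under these conditions the minimax theorem~\cite{Fan} gives $\sup_\chi\min_FJ=\min_F\sup_\chi J$. Hence there is one function $\chi$ with
\begin{equation}\label{J}
J(F,\chi)\ge e^\Lambda\qquad\text{for all }F\in\cF_\Lambda .
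\end{equation}

\noindent{\em The numerator.} Let $P$ be a monic polynomial of degree $n$. As in Widom's work~\cite{Widom}, we pass to the function $F$ defined by $F\circ\psi=\kappa^{-n}P\psi^n$. It is bounded and analytic in the unit disk, $F(0)=1$, and
\[
\kappa^{-2n}\int|P|^2uh_n\dd\la\ge I+J(F,\chi),\qquad\text{where }I=\kappa^{-2n}\int_E|P|^2uh_0\dd m .
\]
The boundary values of $|F\circ\psi|$ on $E$ are $\kappa^{-n}|P|$. By subharmonicity and Jensen's inequality, for $|\xi|<r$,
\begin{align*}
\log|F(\xi)|^2&\le C\int_E\log_+\bigl(\kappa^{-2n}|P|^2\bigr)\dd\omega\\
&\le C\int_E\log\Bigl(1+\frac{|P|^2uh_0}{\kappa^{2n}\omega'}\Bigr)\dd\omega+C\int_E\log_+\frac{\omega'}{uh_0}\dd\omega\\
&\le C\log(1+I)+C .
\end{align*}
Thus, if $F\notin\cF_\Lambda$, then $I\ge e^{c\Lambda}$, because $\Lambda$ is large. If $F\in\cF_\Lambda$, we use~\eqref{J}. It follows that $e_n(uh_n\la)\ge e^{c\Lambda}\kappa^n$. Together with~\eqref{den}, this proves the lemma. \hfill$\Box$

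\subsection{Proof of Theorem~\ref{thm:rate}(B)}

Take $\la=m$, $u=w/(1+w)$ and $v=1/(1+w)$. There is a point $\zeta\in\bT$ such that
\begin{equation}\label{zeta}
\limsup_{n\to\infty}\frac{d_n(w,V)}{d_n(w)}>0\qquad\text{for every open }V\ni\zeta .
\end{equation}
Indeed, otherwise finitely many sets $V$ with $d_n(w,V)=o(d_n(w))$ would cover $\bT$, contrary to Lemma~\ref{lem:deg}.

Let $X$ be the complete metric space of non-negative functions in $L^1(m)$, and let
\[
\cU_N=\bigl\{h\in X\colon e_n(uh\,m)>e^{\eps_nd_n(w)}e_n(vh\,m)\text{ for some }n\ge N\bigr\}.
\]
These sets are open. Let us show that they are dense.

Every element of $X$ can be approximated by functions $h_0$ that vanish off a good arc $E\not\ni\zeta$ and are bounded away from $0$ and $\infty$ on $E$. Fix such an $h_0$, an open set $V\ni\zeta$ with $\overline V\cap E=\varnothing$, and $L\in\bN$ with $|\psi|^L\le1/e$ on $V$. Put $T=\lceil n/L\rceil$. By Lemma~\ref{lem:deg} and~\eqref{zeta}, along a subsequence of the indices $n$,
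\[
d_T(w,V)\ge d_n(w,V)/L\ge c\,d_n(w)\to\infty .
\]
For large $n$ in this subsequence, the function $h_n$ given by Lemma~\ref{lem:gap} with this $T$ belongs to $\cU_N$. Since $u+v=1$, condition~\eqref{chi} gives $\int\chi\dd m\le e^T$, and so $\|h_n-h_0\|_{L^1(m)}\le e^{T-2n/L}\to0$. Thus $\cU_N$ is dense.

The sets $\{h\in X\colon m(h>0)>1-1/N\}$ are open and dense as well. By Baire's theorem, there is an a.e.\ positive function $h\in\bigcap_N\cU_N$. The measure $\mu=vh\,m$ has the required properties, since $w\mu=uh\,m$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:crit}}

With or without singular parts, (c) $\Rightarrow$ (a) is the M\'at\'e--Nevai--Totik theorem, and (a) $\Rightarrow$ (b) is trivial. Suppose that (b) holds. Then Theorem~\ref{thm:rate}(B), with $\eps_n=d_n(w)^{-1/2}$, shows that $d_n(w)$ cannot be unbounded. By~\eqref{sym}, the same is true for $d_n(1/w)$. Lemma~\ref{lem:deg} provides two polynomials, and their product satisfies (c). The two supplements remain.

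\subsubsection{Smooth densities}\label{smooth}

Let $\la$, $u$, $v$ be as in Lemma~\ref{lem:gap}, and suppose that $Qu/v\notin L^\infty(\la)$ for every $Q\not\equiv0$. We claim that {\em there is a non-negative function $h\in C^\infty(\bT)$ with exactly one zero, such that $e_n(uh\la)/e_n(vh\la)$ is unbounded.} With $\la=m$ and $(u,v)=(w,1)$ or $(1,w)$, this is the assertion about smooth densities.

By Lemma~\ref{lem:deg} and compactness, there is a point $\zeta$ such that $d_T(u/v,V)\to\infty$ for every neighbourhood $V$ of $\zeta$. This remains true for punctured neighbourhoods, since $\zeta$ can be added to the points $t_j$. Let $X$ now be the set of non-negative $C^\infty$ functions that vanish at $\zeta$ with all derivatives. It is a complete metric space in the $C^\infty$ topology. The functions that are positive on $\{|t-\zeta|\ge1/N\}$ form an open dense subset. By Baire's theorem, it suffices to prove that the open sets
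\[
\cU_N=\bigl\{h\in X\colon e_n(uh\la)>Ne_n(vh\la)\text{ for some }n\ge N\bigr\}
\]
are dense in $X$ in each of the $C^s$-norms.

The functions that vanish near $\zeta$ are dense in $X$. Let $h$ be one of them, and let $E=\{e^{{\rm i}\theta}\colon\theta_1\le\theta\le\theta_2\}\not\ni\zeta$ be a good arc containing its support. For small $\delta>0$, the function
\[
h_0=h+\delta\,(\theta-\theta_1)^{s+1}(\theta_2-\theta)^{s+1}\one_E
\]
is close to $h$ in $C^s$, and $\log h_0\in L^1(\omega)$. Apply Lemma~\ref{lem:gap} with a small punctured neighbourhood $V$ of $\zeta$, and with a fixed $T$ so large that $d_T(u/v,V)\ge C$ and $c\,d_T(u/v,V)>\log N$. Then $e_n(uh_n\la)>Ne_n(vh_n\la)$ for all $n$. As $\chi$ does not depend on $n$, we have $h_n\to h_0$ in $C^s$.

Fix a large $n\ge N$, and convolve $h_n$ with a narrow smooth non-negative kernel of mass one. The result is close to $h_n$ in $C^s$, vanishes near $\zeta$, and still satisfies the strict inequality. So it lies in $\cU_N$, and the claim follows.

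\subsubsection{Measures with a singular part}

Suppose that $\sup_\bT|Q|w=\infty$ for every $Q\not\equiv0$; the case of $1/w$ is symmetric. Choose a countable set $\Sigma$ that contains a dense subset of each of the sets $\{w>q\}$, $q\in\mathbb Q$. Then $\sup_\Sigma|Q|w=\sup_\bT|Q|w$ for every $Q$. Let $\la$ be the sum of $m$ and a finite discrete measure charging each point of $\Sigma$. The claim of Section~\ref{smooth} applies with $u=w/(1+w)$ and $v=1/(1+w)$, and (b) fails for $\mu=vh\la$. \hfill$\Box$

\section{Divergence along the whole sequence}

In the examples of~\cite{BKS2}, the ratio has the limit $\infty$ or $0$. To achieve this for a given weight, we look at its top level sets. Let $d_n^*(w)$ be the least $d\ge1$ for which there are $t_1,\dots,t_d\in\bT$ with
\[
\sum_{j=1}^dG(\cdot,t_j)\ge n\qquad\text{a.e.\ on }\{w>e^n\}.
\]
Repeating and merging collections of points, we see that, for $L\in\bN$,
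\begin{equation}\label{star}
d_n^*\le d_n,\qquad d_{Ln}\le d_n+Ld_n^*,\qquad d_N^*\le2d_n^*\quad(n\le N\le2n).
\end{equation}

\begin{theorem}\label{thm:all}
Let $w$ be a weight with $d_n^*(w)\to\infty$. Then, for any sequence $\eps_n\to0$, there is $\mu\in\cE(w)$ such that
\[
\Delta_n(w,\mu)\ge\eps_nd_n^*(w)\qquad\text{for all large }n.
\]
In particular, $e_n(w\mu)/e_n(\mu)\to\infty$ for some $\mu\in\cE(w)$.
\end{theorem}

Suppose that $d_{Ln}(w)\ge2d_n(w)$ for some $L$ and all large $n$. Then $d_n^*\simeq d_n$ by~\eqref{star}, so for such weights Theorem~\ref{thm:rate}(B) holds for all large $n$.

\subsection{Examples to Theorems~\ref{thm:rate} and~\ref{thm:all}}

\subsubsection{}
If $Z(w)$ is infinite, then $e_n(w\mu)/e_n(\mu)\to\infty$ for some $\mu\in\cE(w)$. If $Z(w)$ has positive capacity, then, for any $\eps_n\to0$, the ratio can be made at least $e^{\eps_nn}$ for all large $n$. Recall that it is always $e^{o(n)}$.

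\medskip\noindent{\em Proof}: Suppose that $d_n^*=d$ along a subsequence. We may assume that the corresponding points $t_j$ converge. Since $\sum_jG(\cdot,t_j)\ge n$ on $Z$, each point of $Z$ is one of the $d$ limits. So $d_n^*\to\infty$ if $Z$ is infinite. In the second case, $d_n^*\simeq n$ by~\eqref{cap}. \hfill$\Box$

\subsubsection{}
Let $w\in C^\infty(\bT)$ be positive a.e. If all zeros of $w$ have finite order, then~\eqref{Nev} holds for all $\mu\in\cE(w)$. Otherwise, $e_n(w\mu)/e_n(\mu)\to0$ for some $\mu\in\cE(w)$.

\medskip\noindent{\em Proof}: In the first case, (c) holds. For the second case, note that the mean of $G(\cdot,s)$ over an arc $I$ is at most $C\log(e/m(I))$. Hence, for any weight $g$,
\begin{equation}\label{arc}
g>e^n\ \text{ a.e.\ on }I\quad\Longrightarrow\quad d_n^*(g)\ge\frac{cn}{\log(e/m(I))}\,.
\end{equation}
Near a zero of infinite order, $1/w>e^n$ on an arc of length $e^{-o(n)}$. So $d_n^*(1/w)\to\infty$, and we use Theorem~\ref{thm:all} and~\eqref{sym}. \hfill$\Box$

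\subsubsection{}
If $\log w(t)=|t-1|^{-\alpha}$ with $0<\alpha<1$, then $d_n\simeq d_n^*\simeq n/\log n$. If $\log w(t)=G(t,1)^\beta$ with $\beta>1$, then $d_n\simeq d_n^*\simeq n^{1-1/\beta}$. Thus, the best possible bounds for $\Delta_n$ are $o(n/\log n)$ and $o(n^{1-1/\beta})$, respectively.

\medskip\noindent{\em Proof}: For the upper bounds, take all $t_j=1$ in~\eqref{deg}. The lower bounds follow from~\eqref{arc}. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:all}}

We will place narrow bumps at points where $w$ is large. Each bump forces a zero on the nearly extremal polynomials, and it does so for $w\mu$ much earlier than for $\mu$. The points must be chosen so that, for every $n$, many bumps are in this intermediate state.

\subsubsection{The sets $X_k$}

Put $W_k=\{w>\exp(2^k)\}$ and $F_k=\supp(\one_{W_k}m)$. Since $d_n^*\to\infty$, the sets $W_k$ have positive measure. The compact sets $F_k$ decrease to $Z$.

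If $m(Z)=0$, let $K=Z$ and $X_k=F_k\setminus K$. If $m(Z)>0$, then, by Fubini's theorem, some rotation of the Cantor measure charges $Z$. That measure has bounded potential, so $Z$ contains a compact null set $K$ of positive capacity. In this case, let $X_k=\{z\in F_k\colon0<\dist(z,K)<1/k\}$.

In both cases $m(K)=0$, the sets $X_k$ are infinite, decreasing and disjoint from $K$, and $\sup_{X_k}\dist(\cdot,K)\to0$. Moreover, for some $c_0>0$,
\begin{equation}\label{Xk}
\sum_{j=1}^dG(\cdot,t_j)\ge2^k\ \text{ on }X_k\quad\Longrightarrow\quad d\ge c_0d^*_{2^k}.
\end{equation}
In the first case this holds because $X_k$ contains almost all of $W_k$. In the second case, $K\subset\overline{X_k}$, and we use~\eqref{cap}.

\subsubsection{The choice of the points}

Choose integers $L_k\ge3$, with $L_{k+1}-L_k\in\{0,1\}$, that tend to infinity so slowly that
\begin{equation}\label{L}
p_k:=\bigl\lceil c_0d^*_{2^k}/L_k\bigr\rceil\to\infty\qquad\text{and}\qquad L_k\sup_{n\ge2^k}|\eps_n|\to0 .
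\end{equation}
Put $T_k=2^k/L_k$ and $r_k=\frac12e^{-T_k}$. Then $T_{k+1}\ge\frac32T_k$. We consider only $k\ge k_0$, where $T_{k_0}\ge10$. For these $k$, we have $\sum_{l>k}r_l<r_k/2$.

\begin{lemma}\label{lem:points}
There are disjoint sets $Y'_k\subset X_k$ with $\#Y_k'\le T_k+2$ such that the unions $S_k=\bigcup_{l\le k}Y'_l$ satisfy

\smallskip\noindent{\rm (i)} $\#(S_k\cap X_k)\ge p_k/2$;

\smallskip\noindent{\rm (ii)} $\sum_{s\in S_k\setminus\{z\}}G(z,s)\le12T_k$ for every $z\in S_k$.
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:points}}: Since $L_k(p_k-1)<c_0d^*_{2^k}$, property~\eqref{Xk} shows that any sum of $p_k-1$ functions $G(\cdot,t_j)$ is less than $T_k$ somewhere on $X_k$. Take a $p_k$-point set $Y_k\subset X_k$ for which the sum of $G$ over unordered pairs of distinct points is within $1$ of its infimum. Comparing it with the sets obtained by moving one point, we get
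\begin{equation}\label{Fek}
\sum_{x\in Y_k\setminus\{y\}}G(y,x)\le T_k+1,\qquad y\in Y_k .
\end{equation}
In particular, $p_k\le T_k+2$, and the points of $Y_k$ are $4r_k$-separated.

Choose $\bar k>k$ so that $p_l\ge2(p_{k_0}+\dots+p_k)$ for all $l>\bar k$. We adjust each $y\in Y_k$ by a procedure in the spirit of Ekeland's variational principle. If, for some $l\le\bar k$, the current point is outside $X_l$ but closer than $r_l$ to it, we move the point into $X_l$ by less than $r_l$. Since the sets $X_l$ decrease, the indices used exceed $k$ and strictly increase. So we stop at a point $y'\in X_k$ with $|y'-y|<r_k/2$, such that
\begin{equation}\label{stable}
l\le\bar k,\quad\dist(y',X_l)<r_l\quad\Longrightarrow\quad y'\in X_l .
\end{equation}
Starting with $S_{k_0-1}=\varnothing$, put
\[
Y_k'=\bigl\{y'\colon y\in Y_k,\ \dist(y,S_{k-1})\ge r_k\bigr\},\qquad S_k=S_{k-1}\cup Y_k' .
\]
Then $\dist(Y'_k,S_{k-1})\ge r_k/2$, and $|x'-y'|\ge\frac34|x-y|$ for $x,y\in Y_k$.

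For each $y\in Y_k$, there is a point $s(y)\in S_k$ with $|s(y)-y|<r_k$, and these $p_k$ points are distinct. Let $s(y)\in Y'_j$. If $k\le\bar j$, then $s(y)\in X_k$ by~\eqref{stable}. By the choice of $\bar j$, the sets $Y'_j$ with $\bar j<k$ contain together at most $p_k/2$ points. This proves (i).

For $z\in\bT$ and a finite set $A$, let $U(z,A)$ be the sum $\sum_{s\in A}G(z,s)$ with one largest term omitted. Suppose that $Y'_k\ne\varnothing$, and let $y'$ be its point nearest to $z$. Any other point $x'\in Y'_k$ satisfies $|z-x'|\ge\frac12|y'-x'|\ge\frac38|y-x|$, so that $G(z,x')\le G(y,x)+1\le2G(y,x)$. By~\eqref{Fek}, $U(z,Y'_k)\le2T_k+2$.

Next, at least one of the sets $S_{k-1}$ and $Y'_k$ lies at distance at least $r_k/4$ from $z$. The term omitted from that set is at most $T_k+4$. Hence
\[
U(z,S_k)\le U(z,S_{k-1})+U(z,Y'_k)+T_k+4\le U(z,S_{k-1})+4T_k .
\]
Since $\sum_{l\le k}T_l\le3T_k$, we get $U(z,S_k)\le12T_k$. For $z\in S_k$, this is (ii). \hfill$\Box$

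\subsubsection{The measure $\mu$}

The set $S=\bigcup_kS_k$ is disjoint from $K$ and accumulates only at $K$. Take numbers $\sigma_i\downarrow0$ different from all the distances $\dist(z,K)$, $z\in S$, and let
\[
E_i=\{t\in\bT\colon\dist(t,K)\ge\sigma_i\}.
\]
Then $S\cap E_i$ is a finite subset of the interior of $E_i$, and $\dist(S\setminus E_i,E_i)\ge\gamma_i$ for some $\gamma_i\in(0,1]$. Put $q_i=(1-\gamma_i^2/4)^{1/2}$.

From now on, $k$ is determined by $2^k\le n<2^{k+1}$. We have $T_k=o(n)$, and, by~\eqref{star} and~\eqref{L}, $\eps_nd_n^*=o(p_k)$. So we can choose $N_1<N_2<\dots$ such that, for $n\ge N_i$, we have $k\ge k_0$ and
\begin{gather}
12T_k+1\le n/2,\qquad4e^{14T_k}q_i^{n/2}\le1,\label{N1}\\
\#(S\cap E_i)\le p_k/4,\qquad q_i^{-p_k/4}\ge3\sqrt i\,\exp(\eps_nd_n^*).\label{N2}
\end{gather}

Let $z\in Y'_l$. Denote by $i(z)$ the first index $i$ with $z\in E_i$, and by $j(z)$ the last index $j$ with $z\in X_j$. The set
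\[
W_{j(z)}\cap E_{i(z)}\cap\bigl\{t\colon|t-z|<e^{-N_{i(z)}}\bigr\}
\]
has positive measure. Let $\tau_z$ be an absolutely continuous measure carried by this set, with $\int w\dd\tau_z=e^{-T_l}$. Then $w\ge1$ on its carrier, and
\[
\sum_{z\in S}\int w\dd\tau_z\le\sum_{l\ge k_0}(T_l+2)e^{-T_l}\le1 .
\]
We set
\[
\mu=\sum_{i\ge1}\beta_i+\sum_{z\in S}\tau_z,\qquad\beta_i=2^{-i}e^{-N_i}\one_{E_i\cap\{1/i\le w\le i\}}\,m .
\]
Since $m(K)=0$, this measure belongs to $\cE(w)$.

\subsubsection{The estimate of the ratio}

Let $n$ be large, $N_i\le n<N_{i+1}$, and put
\[
\beta=\sum_{l\le i}\beta_l+\sum_{z\in S\cap E_i}\tau_z,\qquad A=S_k\setminus E_i,\qquad A_0=A\setminus X_k .
\]
The measure $\beta$ is supported by $E_i$, has mass at most $2$, and satisfies $\beta\le i\,w\mu$. By Lemma~\ref{lem:points} and~\eqref{N2}, we have $\#(A\setminus A_0)\ge p_k/4$ and $\#A\le12T_k+1\le e^{T_k}$. For $z\in A$ we have $i(z)>i$. Hence, by Bernstein's inequality,
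\begin{equation}\label{Bern}
|P-P(z)|\le ne^{-n}\|P\|_\infty\quad\text{on the carrier of }\tau_z,\qquad z\in A,\ \deg P\le n .
\end{equation}
For $A'\subset A$, let
\[
M(A')=\inf\bigl\{\|P\|_\beta\colon\deg P\le n,\ P(0)=1,\ P=0\text{ on }A'\bigr\}.
\]
We will prove that
\begin{equation}\label{three}
e_n(\mu)\le\sqrt2\,M(A_0),\qquad M(A_0)\le q_i^{p_k/4}M(A),\qquad M(A)\le2\sqrt i\,e_n(w\mu).
\end{equation}
By~\eqref{N2}, these inequalities yield the theorem.

\smallskip\noindent{\em The first inequality.} Let $P$ be admissible for $M(A_0)$. Since $S\setminus S_k\subset X_k$, every point of $S\setminus E_i$ lies in $X_k$ or in $A_0$. The measures $\tau_z$ with $z\in X_k$ are carried by $W_k$, so their total mass is at most $\exp(-2^k)\le e^{-n/2}$. The measures $\beta_l$ with $l>i$ have total mass at most $e^{-n}$. For $z\in A_0$, we use~\eqref{Bern}. Altogether,
\[
\|P\|_\mu^2\le\|P\|_\beta^2+\bigl(e^{-n/2}+e^{-n}+n^2e^{-2n}\bigr)\|P\|_\infty^2 .
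\]
By Lemma~\ref{lem:R}(ii), the last term is at most $\frac12\|P\|_\mu^2$ for large $n$.

\smallskip\noindent{\em The second inequality.} Let $z\in A$ and $r=1-\gamma_i^2/2$. For $t\in E_i$, we have $|t-z|\ge\gamma_i$, and therefore
\[
|1-r\bar zt|^2=(1-r)^2+r|t-z|^2\le q_i^2\,|1-\bar zt|^2 .
\]
Given $P$ admissible for $M(A)$, replace its factor $1-\bar zt$ by $1-r\bar zt$ for each $z\in A\setminus A_0$. The new polynomial is admissible for $M(A_0)$, and its modulus is at most $q_i^{p_k/4}|P|$ on $E_i$.

\smallskip\noindent{\em The third inequality.} Let $P$ be extremal for $e_n(w\mu)$, with $P(0)=1$. For $z\in A$, we have $\int w\dd\tau_z\ge e^{-T_k}$. So, by~\eqref{Bern} and by Lemma~\ref{lem:R}(ii) applied to $w\mu$,
\[
|P(z)|\le e^{T_k/2}\|P\|_{w\mu}+ne^{-n}\|P\|_\infty\le2e^{T_k}e_n(w\mu).
\]
The polynomial
\[
\ell_z(t)=\frac tz\Bigl(\frac{t+z}{2z}\Bigr)^{n-\#A}\prod_{s\in A\setminus\{z\}}\frac{t-s}{z-s}
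\]
has degree $n$, equals $1$ at $z$, and vanishes at $0$ and on $A\setminus\{z\}$. On $E_i$, we have $|t+z|/2\le q_i$. Hence $|\ell_z|\le q_i^{n/2}e^{12T_k}$ there, by~\eqref{N1} and Lemma~\ref{lem:points}(ii). The polynomial $P-\sum_{z\in A}P(z)\ell_z$ is admissible for $M(A)$. Using~\eqref{N1} once more, we get
\[
M(A)\le\bigl(\sqrt i+2\sqrt2\,e^{14T_k}q_i^{n/2}\bigr)e_n(w\mu)\le2\sqrt i\,e_n(w\mu).
\]
This proves~\eqref{three} and Theorem~\ref{thm:all}. \hfill$\Box$

\section{A lacunary weight}

We do not have an exact description of the weights for which the ratio can tend to infinity. The next example shows that the unboundedness of $d_n(w)$ is not enough. So subsequences cannot be avoided in Theorem~\ref{thm:rate}(B).

\begin{theorem}\label{thm:lac}
There is a weight $w\ge1$, $w\in\bigcap_{p<\infty}L^p(m)$, such that $d_n(w)\to\infty$, while
\[
\liminf_{n\to\infty}\frac{e_n(w\mu)}{e_n(\mu)}\le70\qquad\text{for every }\mu\in\cE(w).
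\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:lac}}

Let $n_1=2$, $n_{j+1}=j2^jn_j$, $z_j=\exp({\rm i}e^{-n_j})$, and $I_j=\{t\in\bT\colon|t-z_j|\le e^{-n_{j+1}}\}$. These arcs are disjoint. Put $w=e^{jn_j}$ on $I_j$, and $w=1$ elsewhere. Then $w\in L^p(m)$ for all $p<\infty$. On $I_j$ we have $|t-1|\ge\frac12e^{-n_j}$, so none of the functions $|t-1|^sw$ is essentially bounded near $1$. By Lemma~\ref{lem:deg}, $d_n(w)\to\infty$.

Fix $\mu\in\cE(w)$ and a large $j$, and let $N=n_{j+1}$. Let $w_j$ be equal to $w$ on $I_1\cup\dots\cup I_j$ and to $1$ elsewhere. For $l\le j$, put
\[
a_l=(1-e^{-N})z_l,\qquad g_l(t)=4|t-a_l|^{-2}.
\]
Then $g_l\ge1$ on $\bT$ and $g_l\ge e^{2n_{l+1}}$ on $I_l$, whence $w_j\le\prod_{l\le j}g_l^{2^{-l}}$. We use Heine's formula for the Toeplitz determinant,
\[
D(\rho):=\prod_{n=0}^Ne_n(\rho)^2=\frac1{(N+1)!}\int_{\bT^{N+1}}\prod_{a<b}|t_a-t_b|^2\dd\rho(t_0)\cdots{\rm d}\rho(t_N).
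\]
Since $\sum_{l\le j}2^{-l}<1$ and $g_l\ge1$, H\"older's inequality gives $D(w_j\mu)\le\max_lD(g_l\mu)$.

Multiplying monic polynomials by $t-a_l$, we see that $e_n(g_l\mu)\le2e_{n-1}(\mu)$ for $n\ge1$. Also, $e_0(g_l\mu)^2\le4e^{2N}\mu(\bT)$. Since $4e^2<30$, Lemma~\ref{lem:R}(i) shows that, for large $j$,
\[
\prod_{n=0}^N\frac{e_n(w_j\mu)^2}{e_n(\mu)^2}\le\frac{4^{N+1}e^{2N}\mu(\bT)}{e_N(\mu)^2}\le30^N .
\]
All factors on the left are at least $1$. Hence $e_n(w_j\mu)\le30e_n(\mu)$ for some $n\in[N/2,N]$.

Let $P$ be the monic extremal polynomial for $e_n(w_j\mu)$. On the arcs $I_l$ with $l>j$, we have $|t-1|\le2e^{-N}$. Furthermore, $\|P\|_\infty\le e^{o(N)}\|P\|_\mu\le e^{o(N)}e_n(w_j\mu)$. Testing with $(t-1)P$, we obtain, for large $j$,
\[
e_{n+1}(w\mu)^2\le4e_n(w_j\mu)^2+4e^{-2N}\|P\|_\infty^2\int w\dd\mu\le5e_n(w_j\mu)^2 .
\]
Since $e_{n+1}(\mu)/e_n(\mu)\to1$, the lower limit does not exceed $30\sqrt5<70$. \hfill$\Box$

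\end{document}
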